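# Four Rows Suffice: A Short Proof That Upward Tree Drawing on a Given Grid Is NP-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biedl and Mondal proved that it is NP-complete to decide whether a rooted unordered tree has a strictly-upward drawing, polyline or straight-line, on a given grid. We give a short, self-contained proof based on one counting identity. It also shows that the problem remains NP-complete when the grid has only four rows.

## 1. Introduction

The *W × H grid* has columns 1, …, W and rows 0, …, H−1, with row 0 on top. A *strictly-upward polyline drawing* of a rooted tree places the vertices at distinct grid points, each strictly below its parent. Edges are y-monotone polylines with bends at grid points. They meet only at common endpoints and pass through no other vertex. The order of children is free. The drawing is *straight-line* if it has no bends.

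As in the proof in [3], width and height count columns and rows. Measuring side lengths instead shifts both by one.

**Theorem.** *Given a rooted tree T and integers W and H, it is NP-complete to decide whether T has a strictly-upward drawing on the W × H grid. This holds both for polyline and for straight-line drawings, even if H = 4.*

**Previous results.** Without the restriction H = 4, this is the theorem of Biedl and Mondal [3]. They reduce from Numerical 3-Dimensional Matching, after moving the numbers to three separate orders of magnitude and imposing a parity condition. Each triple occupies two rows. The matching is recovered by induction over the rows, using a structural lemma and estimates on edge slopes.

Akitaya, Löffler and Parada [1] proved hardness of straight-line drawing for binary trees with a fixed embedding, by a reduction from 3SAT. Löffler [6], in a poster abstract, removed the fixed embedding using variable, permutation and clause gadgets. In all three reductions the number of rows grows with the input.

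**What is new.** We place all the bins of a packing problem side by side in four rows. The tree is a root joined to stars, brooms and single vertices. One identity (Section 2) turns the geometry into addition and drives both directions of the reduction. The reduction needs no separation of scales, no slope estimates and no induction over rows. To my knowledge, hardness for a constant number of rows is also new. Like [3], and unlike [1, 6], we use vertices of large degree.

Two ideas come from [3]: filling the grid so that edges cannot bend, and observing that an edge which skips one row must then have odd horizontal extent. The only external result we rely on is the strong NP-hardness of 3-Partition.

## 2. The identity

Consider a grid with rows 0, 1, 2, 3. Give each grid point in rows 1 and 3 **charge +1**, and each grid point in row 2 **charge −2**.

**Lemma.** *A segment from column p of row 1 to column q of row 3 avoids the grid points of row 2 if and only if p+q is odd. In that case, the grid points of rows 1–3 strictly to its left have total charge −1, and so do those strictly to its right.*

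*Proof.* The segment meets row 2 at x = (p+q)/2. If p+q is odd, the charge to its left is

$$(p-1)-2\cdot\frac{p+q-1}{2}+(q-1)=-1.$$

The right side follows by reflecting the grid. ∎

## 3. The reduction

We reduce from the following problem. Given integers a₁, …, aₙ ≥ 2 in unary, with sum A = mB, can they be split into m groups of sum B each? This is NP-hard, because doubling the numbers of a 3-Partition instance gives such an instance, and 3-Partition is NP-hard in unary [5, problem SP15].

Regard the aᵢ as item sizes. Take m bins of capacity B, and add A−1 bins of capacity 1. There are now k = m+A−1 ≥ 2 bins, of total capacity 2A−1. The added bins can hold no item. So the required split exists if and only if the items can be **packed** into the k bins without exceeding any capacity.

The tree T consists of a root joined to the top vertex of each of the following **pieces**:

- for each item of size a, a **broom**: a vertex with one child, which has 2a+1 leaf children;
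- for each bin of capacity c, a **bin star**: a vertex with c+3 leaf children;
- k−1 **walls**, each a vertex with one leaf child;
- 2A **fillers**, each a single vertex.

Set H = 4, and let W = n+2k−1+2A be the number of pieces.

Bin stars and walls are both called *stars*. A leaf of a star has depth 2. We call it *dropped* if it is drawn in row 3, and then call its edge *long*. In a *standard* assignment of vertices to rows, each star drops exactly one leaf, and every other vertex lies in the row equal to its depth. The pieces then have the following vertex counts and total charges.

| piece | row 1 | row 2 | row 3 | charge |
|---|---|---|---|---|
| broom of size a | 1 | 1 | 2a+1 | 2a |
| bin star of capacity c | 1 | c+2 | 1 | −2c−2 |
| wall | 1 | 0 | 1 | 2 |
| filler | 1 | 0 | 0 | 1 |

A standard assignment puts exactly W vertices in each of rows 1–3. Indeed, row 2 gets n+(2A−1)+2k and row 3 gets (2A+n)+k+(k−1). Thus T has 3W+1 = O(A) vertices, and the reduction takes polynomial time.

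We show that a polyline drawing gives a packing, and that a packing gives a straight-line drawing. This proves hardness in both models.

### From a polyline drawing to a packing

**Step 1: rows 1–3 are full.** A vertex of depth d lies in row d or lower. Hence the 3W non-root vertices occupy all grid points of rows 1–3, and row 1 holds exactly the W tops of the pieces. Each piece is therefore drawn in the strip between rows 1 and 3. Its edges are straight, since no grid point there is free for a bend.

**Step 2: the row assignment is standard.** The rows of all vertices except the leaves of stars are already forced.

Suppose a star drops two leaves. Their edges and row 3 bound a triangle. No other piece can enter this triangle: its top is outside, and it can neither cross the two edges nor go below row 3. So every grid point on the base of the triangle holds a leaf of this star. Two of these leaves are in adjacent columns. By the parity statement of the Lemma, the edge to one of them passes through a vertex in row 2, a contradiction.

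So each star drops at most one leaf. By the count above, row 3 is then full only if each star drops exactly one.

**Step 3: count charges.** The k−1 walls are disjoint segments from row 1 to row 3. They cut the strip into k regions, and every other piece lies in a single region. By the Lemma, each of the two outer regions has charge −1. A region between consecutive walls has charge −2, because the charge to the left of either wall is −1 and the left wall itself has charge 2.

Thus every region has negative charge. Only bin stars have negative charge, so each of the k regions contains one of the k bin stars, and hence exactly one. Suppose a region contains the bin star of capacity c and brooms of total size s. Since fillers have positive charge,

$$2s-2c-2<0,$$

and so s ≤ c. Putting the items of each region into the bin of that region gives a packing. ∎

### From a packing to a straight-line drawing

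Let bin j have capacity cⱼ and load sⱼ ≤ cⱼ. Let Gⱼ be the sequence consisting of its bin star, then the brooms of its items, then 2(cⱼ−sⱼ) fillers. By the table, Gⱼ has charge −2. Order the pieces from left to right as

$$\text{filler},\ G_1,\ \text{wall},\ G_2,\ \text{wall},\ \dots,\ \text{wall},\ G_k,\ \text{filler}.$$

This uses exactly 2+2((2A−1)−A) = 2A fillers. Order the leaves within each piece arbitrarily, so that T becomes an ordered tree.

Take the standard assignment that drops the leaf of each wall and the *second* leaf of each bin star. In each of rows 1–3, place the W vertices in columns 1, …, W in preorder. Put the root anywhere in row 0 and draw all edges straight.

Consider a long edge uv, with u in column p of row 1 and v in column q of row 3. Let t be the number of row-2 vertices that precede v in preorder. We compute in two ways the charge of the vertices preceding v, other than u and the root.

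- Counted by rows, it is (p−1)−2t+(q−1).
- Counted by pieces, it is 1−2+2−2+⋯+2−2 = −1. The 1 is the first filler, each +2 is a wall, and each −2 is a group Gⱼ. The one exception is that, if u is the top of a bin star, the last −2 is that star's first leaf.

Equating the two gives (p+q)/2 = t+½. So uv crosses row 2 just after the t vertices that precede v, and before all the others. Different long edges have different values of t, because each bin star keeps its first and third leaves in row 2, and any two walls are separated by a bin star.

Now subdivide each long edge at its midpoint. The result is an ordered tree whose vertices of depth d lie at distinct points of row d, in left-to-right order. Edges between consecutive rows then appear in the same order at both ends, so none cross. ∎

**Example.** Take one item of size 2, with m = 1 and B = 2. The bin stars b and b′ have capacities 2 and 1, and W = 8. The table shows which piece occupies each grid point, with i for the broom, w for the wall and f for a filler.

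| column | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| row 1 | f | b | i | w | b′ | f | f | f |
| row 2 | b | b | b | b | i | b′ | b′ | b′ |
| row 3 | b | i | i | i | i | i | w | b′ |

The long edges of b, w and b′ cross row 2 at x = 1.5, 5.5 and 6.5.

## 4. Membership in NP

A drawing has at most WH vertices and bends, so it is a certificate that can be checked in time polynomial in W, H and N = |T|. To cover W and H written in binary, we show that each can be capped at N without changing the answer.

Placing the vertices of depth d in row d, in preorder, uses the fewest possible rows and at most N columns. So W can be capped at N.

For H we repeat an argument of Biedl [2], which builds on [4]. We claim that a tree drawable in W columns has a straight-line drawing in W columns and N rows, with the root at the top left. We use induction on N. In the given drawing, let P be the path from the root to a lowest vertex. Each component of T−P lies on one side of P, so it misses the first or the last column. By induction, redraw it within columns 2, …, W. Draw P down column 1. In the rows between each vertex of P and the next, stack the components attached to that vertex. The edges to their roots run between columns 1 and 2 and do not cross. Each row holds one vertex, which proves the claim.

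This completes the proof of the Theorem. ∎
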